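\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\opt}{\textup{opt}}
\newcommand{\fix}{\textup{fix}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\wt}{wt}

\title[The Snake Graph Formula for Graph LP Algebras]{A Short Proof of the Snake Graph Formula\\ for Graph LP Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaian, Chepuri, Kelley, and Zhang expanded the weakly rooted cluster variables in the graph LP algebra of a tree as sums over admissible matchings of a hypergraph. We give a short proof of this formula by listing the matchings and comparing the list with a Schur complement. The definition of admissibility in their preprint lacks one local condition, without which the formula fails on a tree with six vertices. We supply this condition and show that it excludes nothing whenever the original statement is true.
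\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ}, is a commutative ring whose generators come in overlapping sets called \emph{clusters}. One passes between clusters by exchanging a single generator through a binomial relation. Two properties have guided much of the subject.
\begin{enumerate}[(1)]
\item (\emph{Laurent phenomenon}) Each generator is a Laurent polynomial in each cluster.
\item (\emph{Positivity}) No coefficient of these Laurent polynomials is negative.
\end{enumerate}
Lam and Pylyavskyy \cite{LP1} allowed exchange relations with more terms and obtained LP algebras, which retain the first property. In \cite{LP2} they attached such an algebra $\mathcal A_\Gamma$ to every graph $\Gamma$, with a cluster variable $Y_S$ for each connected vertex set $S$, and conjectured that it has the second property too.

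For trees, Banaian, Chepuri, Kelley, and Zhang first treated rooted clusters \cite{rooted}. In \cite{snake} they generalized the perfect matching formula of Musiker and Schiffler \cite{MS}: when $S$ is \emph{weakly rooted}, they write $Y_S$ as a sum over the \emph{admissible matchings} of a hypergraph $\cG_S$. Positivity has since been established for all graphs by Glew \cite{Glew}, and again by Glew and Pylyavskyy \cite{GP}, through recursions that do not involve snake graphs. The only proof of the matching formula that we know is the original one \cite[Sections 7 and 8]{snake}. It follows a mutation sequence, studies three classes of singleton graphs in turn, and then inducts on $S$ through a case analysis of gluings.

The formula needs a correction before it can be proved. With the four admissibility conditions printed in \cite{snake}, it is false for a graph drawn in that paper (Example~\ref{ex:counter}). We therefore add a fifth condition, which concerns the edges along which $\cG_S$ is glued. It selects the matchings that the argument of \cite{snake} is meant to enumerate, and it is redundant exactly when the printed formula is true (Corollary~\ref{cor:printed}). All our references are to the arXiv preprint of December 2023. The article \cite{hydra} appears to be its published form; we have not been able to consult it, and make no claim about its definitions.

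The result is as follows; see Theorems \ref{thm:main} and \ref{thm:cluster} for precise statements.

\medskip
\noindent\textbf{Main Result:} Fix a maximal nested collection $\cI$ on a tree and a weakly rooted set $S$. For every choice made in constructing $\cG_S$, the total weight of its admissible matchings, divided by the product of the variables on its diagonals, is $Y_S$. An explicit criterion on $S$ decides whether all edge weights are monomials in the cluster of $\cI$.
\medskip

The proof has two halves. The graph $\cG_S$ is assembled from pieces, and each piece from ladders. Counting edges along a ladder, from its far end inward, shows that an admissible matching amounts to one choice in each piece, with one pair of choices forbidden at each gluing. On the algebraic side, a Schur complement turns $Y_S$ into a determinant whose diagonal entries list the same choices, and whose signs cancel the forbidden pairs.

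Several ingredients are due to others. Our formula for the diagonal entries is equivalent to \cite[Proposition 7.1]{snake}, and the determinantal identity behind it is the exchange relation of \cite[Lemma 4.11]{LP2}. The cancellation is the inclusion--exclusion argument of \cite[Proposition 4.5]{LP2}, and a signed expansion of this kind is used for rooted clusters in \cite[Section 4.2]{rooted}. The idea that the edges between two layers of a ladder act as one edge comes from \cite[Section 7.2]{snake}. We prove all of these facts here. The main saving comes from Lemma~\ref{lem:local}, which treats all pieces, trimmed or glued, by the same count.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:construction} describes $\cG_S$ in closed form. The expansion formula is stated in Section~\ref{sec:formula}, applied to positivity in Section~\ref{sec:positivity}, and proved in Section~\ref{sec:proof}. Section~\ref{sec:seam} compares it with the printed statement. In Section~\ref{sec:counting} we count the admissible matchings.

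\section{Background}\label{sec:background}

\subsection{Graph LP Algebras}

Let $\Gamma$ be a tree on $[n]$ with $n\ge2$. The algebra $\mathcal A_\Gamma$ is the LP algebra over $\mathbb Z[A_1,\dots,A_n]$ with initial cluster $X_1,\dots,X_n$ and exchange polynomials $A_v+\sum_{u\sim v}X_u$. Let $\mathfrak N$ be the symmetric matrix with diagonal entries $Y_v=(A_v+\sum_{u\sim v}X_u)/X_v$, with entries $-1$ at the edges of $\Gamma$, and with zeros elsewhere. For $U\subseteq[n]$, let $Y_U$ be the principal minor of $\mathfrak N$ on $U$. Thus $Y_\emptyset=1$, and $Y_U$ factors over the components of $U$.

A family of nonempty connected sets is a \emph{nested collection} if any two members are either comparable under inclusion, or disjoint with no edge between them.

\begin{thm}[{\cite[Theorem 1.1, Section 1.3, Lemmas 3.2 and 4.4, Proposition 4.5]{LP2}}]\label{thm:LP}
Each $Y_U$ is a nonzero Laurent polynomial in the $X_v$ and $A_v$ with positive coefficients. For nonempty connected $U$, the $Y_U$ are cluster variables, and their numerators are irreducible and pairwise coprime. If $\cI$ is a maximal nested collection on $[n]$, then $\{Y_I:I\in\cI\}$ is a cluster, and sending $v$ to the smallest member $I_v$ containing it is a bijection $[n]\to\cI$.
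\end{thm}

Fix such an $\cI$, and write $u\le v$ when $u\in I_v$. It follows from the definitions that adjacent vertices are comparable and that the components of $I_v\setminus\{v\}$ belong to $\cI$.

Form $\Gamma'$ by attaching a new vertex $x'$ to each leaf $x$ of $\Gamma$, and declare the new vertices larger than the old ones. Degrees are taken in $\Gamma'$. We write $N(U)$ for the set of vertices of $\Gamma'$ outside $U$ that have a neighbor in $U$, and $[x,y]$ for the vertex set of the path from $x$ to $y$.

\subsection{Weakly Rooted Sets}

\begin{defn}[{\cite[Section 3.3]{snake}}]
For a nonempty connected set $S\subseteq[n]$, put $\oS=\{v\in S: I_v\not\subseteq S\}$. The set $S$ is \emph{weakly rooted} if $\oS$ is empty, or if $\oS$ is connected and its largest element $\rho$ has the following property: for $u,w\in\oS$, we have $u\le w$ exactly when $w\in[u,\rho]$.
\end{defn}

If $\oS$ is empty then $S\in\cI$, the graph $\cG_S$ is a single edge of weight $Y_S$, and there is nothing to prove. From now on $S$ is weakly rooted and $\oS\neq\emptyset$. Each $u\in\oS\setminus\{\rho\}$ has exactly one larger neighbor in $\oS$. We call this neighbor the \emph{parent} of $u$, and call $u$ its \emph{child}.

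Fix $v\in\oS$. List its neighbors as $a_1,\dots,a_p$, in any order for which the smaller ones are $a_1,\dots,a_r$. Here $p\ge2$ and $r\geq1$. The members of $\cI$ that contain $a_i$ but not $v$ form a chain
\[
I^i_1\supsetneq I^i_2\supsetneq\dots\supsetneq I^i_{c_i},
\]
with $c_i=0$ for $i>r$. Put $I^i_{c_i+1}=\emptyset$, and define $a^i_j$ by $I^i_j=I_{a^i_j}$ for $j\le c_i$, so that $a^i_{c_i}=a_i$. The sets $I^1_1,\dots,I^r_1$ are the components of $I_v\setminus\{v\}$. For $j<c_i$, the set $I^i_{j+1}$ is the component of $I^i_j\setminus\{a^i_j\}$ containing $a_i$.

Let $m_i$ be the least index with $I^i_{m_i}\subseteq S$. We refer to $i$ as a \emph{branch} of $v$, and call it \emph{live} if $m_i>1$. Since $I_v\not\subseteq S$, some branch is live. If $a_i$ is a child of $v$, then $m_i=c_i+1$. We append ``$(v)$'' to these symbols when necessary, and drop the index $i$ when the branch is fixed.

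\begin{lemma}\label{lem:components}
The components of $S\setminus\oS$ are the nonempty sets $I^i_{m_i}(v)$ with $v\in\oS$. The only edge from $I^i_{m_i}(v)$ to $\oS$ is $\{a_i,v\}$.
\end{lemma}

\begin{proof}
The set $S\setminus\oS$ is the union of the members of $\cI$ contained in $S$, so its components are the maximal such members. Since $S$ and $\oS$ are subtrees, each component is joined to $\oS$ by exactly one edge $\{a_i,v\}$. By the choice of $m_i$, the component containing $a_i$ is $I^i_{m_i}(v)$.
\end{proof}

\section{Construction}\label{sec:construction}

Edges and diagonals of our hypergraphs are sets of vertices, and two of them \emph{meet} if they intersect. Each edge or diagonal $e$ has a \emph{label} $W(e)\subseteq[n]$. An edge has weight $Y_{W(e)}$ unless we say otherwise. Each vertex has a \emph{valence} $a\oplus b$.

\subsection{Snake Graphs for a Single Vertex}

We first build a \emph{piece} $\cG^S_v$ for each $v\in\oS$. Put $D(y)=\{x\in\Gamma': y\in[v,x]\}$. Any two sets $D(y)$ are nested or disjoint.

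The piece has a \emph{layer} $B^i_j$ for $1\le i\le p$ and $1\le j\le m_i$. This is a fresh copy of $N(I^i_j)\setminus\{v\}$ if $j\le c_i$, and of $\{a_i\}$ if $j=c_i+1$. The remaining vertices are copies of $v$: two vertices $v_\opt$ and $v_\fix$, and a vertex $q^i_j$ for $2\le j<m_i$. Set $q^1_1=v_\opt$, and $q^i_1=v_\fix$ for $i\ge2$. The diagonals, and the edges other than the rungs defined below, are as follows (see Figure~\ref{fig:branch}).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
 &\text{vertices}&\text{label}&\text{range}\\ \hline
\text{diagonal }d^i_j&\{q^i_j\}\cup B^i_j&I^i_j&1\le j<m_i\\
\text{edge }T_v&B^1_1\cup\dots\cup B^p_1&I_v&\\
\text{edge }h^1&B^1_1\cup\{v_\fix\}&I^1_1&\\
\text{edge }h^i&B^i_1\cup\{v_\opt\}&I^i_1&2\le i\le p\\
\text{edge }f^i_j&\{q^i_j\}\cup B^i_{j+1}&I^i_{j+1}&1\le j<m_i\\
\text{edge }g^i_j&B^i_j\cup\{q^i_{j+1}\}&I^i_j&1\le j<m_i-1
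\end{array}
\]
For $1\le j<m_i$, a family $R^i_j$ of \emph{rungs} joins $B^i_j$ to $B^i_{j+1}$. There is one rung for each $y\in N([a_i,a^i_j])\setminus\{v\}$. It has label $C=I^i_j\cap D(y)$ and contains $B^i_j\cap D(y)$. If $y$ is adjacent to $a^i_j$, its only other vertex is $a^i_j\in B^i_{j+1}$, and its weight is $Y_C$. Otherwise its other vertices are $B^i_{j+1}\cap D(y)$, and its weight is $Y_C^2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.9,yscale=2]
\foreach \j in {1,2,3,4} {\node (B\j) at (\j,0) {$B_{\j}$};}
\foreach \j in {1,2,3} {\node (q\j) at (\j,1) {$q_{\j}$};
  \draw[dashed] (q\j) -- node[left]{$d_{\j}$} (B\j);}
\foreach \j/\k in {1/2,2/3,3/4} {\draw[double] (B\j) -- node[below]{$R_{\j}$} (B\k);
  \draw (q\j) -- node[pos=.25,above]{$f_{\j}$} (B\k);}
\foreach \j/\k in {1/2,2/3} {\draw (B\j) -- node[pos=.75,above]{$g_{\j}$} (q\k);}
\draw (B1) -- node[above]{$T_v$} (0.3,0.3);
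\draw (B1) -- node[below]{$h^i$} (0.3,-0.3);
\end{tikzpicture}
\caption{A branch with $m=4$. Double lines are families of rungs.}
\label{fig:branch}
\end{figure}

The vertex $a^i_j\in B^i_{j+1}$ has valence $1\oplus(\deg a^i_j-2)$. The vertex $v_\opt$ has valence $\epsilon\oplus(p-2)$, where $\epsilon=1$ if branch $1$ is live and $\epsilon=0$ otherwise. The vertex $v_\fix$ has valence $\lambda\oplus0$, where $\lambda$ is the number of live branches $i\ge2$. All other vertices have valence $1\oplus0$. A vertex of valence $0\oplus0$ is deleted, together with the one edge through it.

As a set of vertices of $\Gamma'$, the layer $B_{j+1}$ is $\{a^i_j\}\cup(B_j\setminus D(a^i_j))$. Every rung of $R_j$ meets both layers, because no leaf of $\Gamma'$ lies in $I_j$. The sets $D(y)$ indexing the rungs partition $D(a_i)\setminus[a_i,a^i_j]$. This gives three facts.
\begin{enumerate}[(R1)]
\item Each vertex of $B_j$ lies on exactly one rung of $R_j$.
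\item A vertex of $B_{j+1}$ with valence $1\oplus b$ lies on exactly $1+b$ rungs of $R_j$.
\item The nonempty labels of the rungs are the components of $I_j\setminus[a_i,a^i_j]$. Hence, with $K=(I_j\cap D(a^i_j))\setminus\{a^i_j\}$, the product of their weights is
\[
\wt(R_j)=Y_K\,Y^2_{I_{j+1}\setminus[a_i,a^i_j]}.
\]
\end{enumerate}

\begin{remark}
This is the graph $\cG^S_v$ of \cite[Section 3]{snake}, written out. There one superimposes zig-zag snake graphs, one for each path between leaves of $\Gamma'$ through $a_1$ and $v$. When every $m_i=c_i+1$, restricting our layers to such a path returns its zig-zag; one omits $v_\fix$ and $h^1$ if the path uses a neighbor larger than $v$. The rungs carry the weights prescribed in steps (2) and (4) of \cite[Section 3.1]{snake}. Superimposing the zig-zags creates extra edges at $v_\opt$, $v_\fix$ and the vertices $a^i_j\in B^i_{j+1}$, which accounts for the valences. The trimming step of \cite[Section 3.3]{snake} cuts branch $i$ back to the ranges in our table, and lowers the valence of $q^i_1$ when $m_i=1$. As in the figures of \cite{snake}, distinct edges of weight $1$ are not merged.
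\end{remark}

\subsection{Snake Graphs for Weakly Rooted Sets}

Let $u\in\oS$ have parent $w$, say $u=a_i(w)$ and $w=a_k(u)$, and put $c=c_i(w)$. The edges $f^i_c(w)$ and $h^k(u)$ both have weight $1$, and each joins a copy of $w$ to a copy of $u$. Identify them, and call the result the \emph{seam} $s_u$. When vertices of valences $a\oplus b$ and $a'\oplus b'$ are identified, the result has valence $(a+a'-1)\oplus(b+b')$. Doing this for every $u\ne\rho$ gives $\cG_S$.

One end of $s_u$ is $q^i_c(w)$, which keeps its valence and now also lies on $T_u$. The other end is $u_\opt$, which now lies on every rung of $R^i_c(w)$. We call this family the \emph{fan} $F_u$. The labels of its rungs are the sets $I^{k'}_1(u)$ with $k'\neq k$.

\begin{ex}\label{ex:graph}
Let $\Gamma$ have edges $12,23,25,45,56$, and let $\cI$ consist of $\{1\}$, $\{3\}$, $\{4\}$, $\{6\}$, $\{1,2,3\}$ and $[6]$. Take $S=\oS=\{2,5\}$, with $a_1(2)=1$ and $a_1(5)=2$. The graph $\cG_S$ is drawn in \cite[Figure 6]{snake}. Write $\tilde1,\tilde3$ for the copies of $1',3'$ in the piece of $2$. Apart from the seam $s_2=\{2_\opt,5_\opt\}$, the edges are these.
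\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
&\text{piece of }2&\text{piece of }5\\ \hline
T&\{\tilde1,\tilde3,5_\opt\}&\{1',3',4',6'\}\\
h&\{\tilde1,2_\fix\},\ \{\tilde3,2_\opt\}&\{1',3',5_\fix\},\ \{4',5_\opt\},\ \{6',5_\opt\}\\
f&\{2_\opt,1\},\ \{2_\fix,3\}&\{5_\fix,4\},\ \{5_\fix,6\}\\
\text{rungs}&\{\tilde1,1\},\ \{\tilde3,3\}&\{1',2_\opt\},\ \{3',2_\opt\},\ \{4',4\},\ \{6',6\}
\end{array}
\]
The two rungs through $2_\opt$ form the fan $F_2$. The vertices $2_\opt$, $5_\opt$, $5_\fix$ have valences $1\oplus2$, $1\oplus1$, $2\oplus0$, and the others have valence $1\oplus0$.
\end{ex}

We record the edges that meet a given diagonal.

\begin{lemma}\label{lem:incidence}
Let $d=d_j$ be a diagonal in branch $i$ of the piece of $v$. Put $\hat d=g_{j-1}$ if $j\ge2$, and $\hat d=T_v$ if $j=1$. The following hold in $\cG_S$, where edges that do not exist are ignored.
\begin{enumerate}[(a)]
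\item The edges meeting $B_j$ are $g_j$ and the rungs of $R_j$, together with $f_{j-1}$ and the rungs of $R_{j-1}$ if $j\ge2$, or with $T_v$ and $h^i$ if $j=1$. All but the rungs contain $B_j$.
\item The edges through $q_j$ are $f_j$; the edge $T_u$, if $f_j=s_u$; the edge $g_{j-1}$, if $j\geq2$; and, if $j=1$, some of the rungs of $F_v$ and of the edges $h^k,f^k_1,T_{a_k}$ with $k\ne i$. The last three have labels inside $I^k_1$.
\item The only edge meeting $d$ whose label properly contains $W(d)$ is $\hat d$.
\item No other diagonal has the label $W(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A layer lying on a diagonal is never glued, so (a) and (b) can be read from the construction. Part (c) follows from them, since $a_i\in W(d)$ lies in no label of a rung of $R_{j-1}$ or $R_j$. For (d), the labels within one piece are distinct. If $I$ labeled diagonals in the pieces of $v\neq v'$, then $[v,v']$ would pass through $I$, and so contain a vertex smaller than both $v$ and $v'$. This is impossible, because $[v,v']\subseteq[v,\rho]\cup[v',\rho]$.
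\end{proof}

\section{Cluster Expansions from Snake Graphs}\label{sec:formula}

\subsection{Admissible Matchings}

A \emph{matching} is a set $P$ of edges such that each vertex of valence $a\oplus b$ lies on at least $a$ and at most $a+b$ edges of $P$. We write $[e]=1$ if $e\in P$, and $[e]=0$ if $e\notin P$ or $e$ does not exist.

Following \cite[Definition 4.1]{snake}, seams are \emph{internal} edges. Any other edge $e$ belongs to a single piece. It is a \emph{boundary} edge if, in that piece, it meets exactly one diagonal or meets a diagonal labeled $W(e)$. Otherwise it is internal. In particular:
\begin{itemize}
\item for $j<m-1$, the edges $f_j,g_j$ are boundary edges and the rungs of $R_j$ are internal;
\item the rungs of $R_{m-1}$ are boundary edges;
\item $T_v$ is a boundary edge exactly when $v$ has only one live branch.
\end{itemize}

\begin{defn}\label{def:admissible}
A matching $P$ of $\cG_S$ is \emph{admissible} if it satisfies five conditions.
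\begin{enumerate}[(1)]
\item If $e_1,e_2$ meet each other and both meet a diagonal $d$ with $W(e_1)\subsetneq W(d)\subsetneq W(e_2)$, then $[e_1]+[e_2]\le1$.
\item If $e_1,e_2$ are disjoint boundary edges and both meet a diagonal $d$ with $\emptyset\ne W(e_1)\subsetneq W(d)\subsetneq W(e_2)$, then $[e_1]=[e_2]$.
\item If $e_1,e_2$ are disjoint boundary edges and both meet two distinct diagonals $d_1,d_2$ with $W(e_1)=W(d_1)\subseteq W(d_2)=W(e_2)$, then $[e_1]+[e_2]\le1$.
\item Suppose that $e_1,e_2$ meet, and that a diagonal $d$ with $W(e_1),W(e_2)\subseteq W(d)$ contains a vertex of $e_1\setminus e_2$ and a vertex of $e_2\setminus e_1$. If both edges are internal, or both are boundary edges that meet internal edges other than seams, then $[e_1]=[e_2]$.
\item For each seam $s_u$, exactly one of the following holds: $P$ contains $T_u$; $P$ contains $s_u$; $P$ contains a rung of $F_u$.
\end{enumerate}
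\end{defn}

Conditions (1)--(4) are those of \cite[Definition 4.3]{snake}. The words ``other than seams'' make explicit the reading used in the proof of \cite[Lemma 8.5]{snake}, where gluing is said to create no new instance of (4). Condition (5) is our correction. Section~\ref{sec:seam} shows that neither can be dropped.

\subsection{Statement of Main Theorem}

Let $\ell(\cG)$ be the product of $Y_{W(d)}$ over the diagonals $d$ of $\cG$, and let $\wt(P)$ be the product of the weights of the edges in $P$. Put
\[
\chi(\cG_S)=\frac1{\ell(\cG_S)}\sum_{P\text{ admissible}}\wt(P).
\]

A \emph{state} of $v\in\oS$ is either the edge $T_v$ or one of the families $R^i_k$ in its piece. To each state we attach a set of edges of the piece:
\begin{align*}
P(T_v)&=\{T_v\}\cup\{f^i_j:1\le i\le p,\ 1\le j<m_i\},\\
P(R^i_k)&=R^i_k\cup\{g^i_j:j<k\}\cup\{f^i_j:j>k\}\cup\bigcup_{i'\ne i}\{h^{i'},f^{i'}_1,\dots,f^{i'}_{m_{i'}-1}\}.
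\end{align*}
The edges named here exist, since an edge $h^{i'}$ is deleted only when $i'$ is the only live branch.

A \emph{selection} $\sigma$ chooses one state $\sigma(v)$ for each $v\in\oS$. It is \emph{blocked} at $s_u$ if it chooses both $T_u$ and $F_u$, and it is \emph{free} if it is blocked nowhere. For a free selection, let $P_\sigma$ be the union of the sets $P(\sigma(v))$, except that a seam is kept only if both of its pieces contribute it. Thus $s_u\in P_\sigma$ exactly when neither $T_u$ nor $F_u$ is chosen.

\begin{thm}[cf.\ {\cite[Theorem 4.8]{snake}}]\label{thm:main}
Let $\cI$ be a maximal nested collection on a tree, and let $S$ be weakly rooted. For any ordering of the neighbors in the construction of $\cG_S$, the map $\sigma\mapsto P_\sigma$ is a bijection from free selections to admissible matchings, and
\[
\chi(\cG_S)=Y_S.
\]
\end{thm}

\begin{ex}\label{ex:expansion}
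In Example~\ref{ex:graph}, the vertex $2$ has three states and the vertex $5$ has four. One selection is blocked, and the other eleven give
\[
Y_{25}=\frac{Y_{123}}{Y_1Y_3}\left(Z+\frac1{Y_4}+\frac1{Y_6}\right)
+\left(\frac1{Y_1}+\frac1{Y_3}\right)\left(Z+\frac{Y_1Y_3}{Y_{123}}+\frac1{Y_4}+\frac1{Y_6}\right),
\]
where $Z=Y_{123456}/(Y_{123}Y_4Y_6)$.
\end{ex}

\section{Positivity}\label{sec:positivity}

The closed form of $\cG_S$ shows directly which weights can lie outside the cluster.

\begin{thm}[{\cite[Theorem 5.1 and Corollary 5.3]{snake}}]\label{thm:cluster}
All edge weights of $\cG_S$ are monomials in $\{Y_I:I\in\cI\}$ if and only if every component of $I^i_{j+1}\setminus[v,a^i_j]$ belongs to $\cI$, for all $v\in\oS$, $1\le i\le r$ and $1\le j<\min(m_i,c_i)$. In that case $Y_S$ is a Laurent polynomial in this cluster with positive coefficients.
\end{thm}

\begin{proof}
Every edge that is not a rung has its label in $\cI\cup\{\emptyset\}$. So does a rung of $R^i_j$ through $a^i_j$, since its label is empty or a component of $I^i_j\setminus\{a^i_j\}$. By (R3), the remaining weights other than $1$ are the $Y_C^2$, where $C$ runs over the components in the statement. By the coprimality in Theorem~\ref{thm:LP}, such a weight is a monomial in the cluster only if $C\in\cI$. The last assertion follows from Theorem~\ref{thm:main}.
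\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Formulas in $\mathcal A_\Gamma$}

Give the states the values
\[
t(T_v)=\frac{Y_{I_v}}{Y_{I_v\setminus\{v\}}},\qquad
t(R^i_j)=\frac{\wt(R^i_j)}{Y_{I^i_j}\,Y_{I^i_{j+1}}},
\]
and put $t(\sigma)=\prod_{v\in\oS}t(\sigma(v))$. By (R3), $t(F_u)=Y_{I_u\setminus\{u\}}/Y_{I_u}$, so
\begin{equation}\label{eq:cancel}
t(T_u)\,t(F_u)=1.
\end{equation}

\begin{prop}\label{prop:algebra}
We have $Y_S=Y_{S\setminus\oS}\sum_{\sigma\ \mathrm{free}}t(\sigma)$.
\end{prop}

\begin{proof}
Fix $v\in\oS$. For $j\le c_i$, let $\gamma^i_j=Y_{I^i_j\setminus\{a_i\}}/Y_{I^i_j}$. This is the diagonal entry at $a_i$ of the inverse of the block of $\mathfrak N$ on $I^i_j$. Put $\gamma^i_{c_i+1}=0$. We claim that
\begin{equation}\label{eq:telescope}
\gamma^i_j-\gamma^i_{j+1}=t(R^i_j)\qquad(1\le j<m_i).
\end{equation}
For $j=c_i$ this is (R3). For $j<c_i$, write $I=I^i_j$, $J=I^i_{j+1}$, $a=a_i$ and $b=a^i_j$. Deleting row $a$ and column $b$ from the block on $I$ leaves the minor $\pm Y_{I\setminus[a,b]}$, since each nonzero term of its expansion uses the unique path from $a$ to $b$. The Desnanot--Jacobi identity therefore reads
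\[
Y_{I\setminus\{a\}}Y_{I\setminus\{b\}}-Y_IY_{I\setminus\{a,b\}}=Y_{I\setminus[a,b]}^2 .
\]
The set $I\setminus\{b\}$ is the disjoint union of $J$ and the set $K$ of (R3), with no edge between them. Dividing by $Y_K$ gives $Y_{I\setminus\{a\}}Y_J-Y_IY_{J\setminus\{a\}}=\wt(R^i_j)$, which is \eqref{eq:telescope}.

Now take the Schur complement of the block on $S\setminus\oS$ inside the block on $S$. By Lemma~\ref{lem:components}, we get $Y_S=Y_{S\setminus\oS}\det M$, where $M$ is indexed by $\oS$, agrees with $\mathfrak N$ off the diagonal, and has $M_{vv}=Y_v-\sum_i\gamma^i_{m_i}$. Eliminating $I_v\setminus\{v\}$ from $I_v$ in the same way gives $t(T_v)=Y_v-\sum_i\gamma^i_1$. By \eqref{eq:telescope},
\[
M_{vv}=t(T_v)+\sum_i\sum_{j<m_i}t(R^i_j),
\]
which is the sum of the values of all states of $v$.

Identify the edges of the tree $\oS$ with the seams. For a set $E$ of these edges, consider the sum of $t(\sigma)$ over the selections blocked at every edge of $E$. If two edges of $E$ share a vertex, they demand different states there, because a vertex has at most one parent. The sum is then empty. Otherwise, by \eqref{eq:cancel}, it is the product of $M_{vv}$ over the vertices not covered by $E$. Inclusion--exclusion gives
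\begin{equation}\label{eq:IE}
\sum_{\sigma\text{ free}}t(\sigma)=\sum_{E\text{ pairwise disjoint}}(-1)^{|E|}\prod_{v\text{ not covered by }E}M_{vv}.
\end{equation}
Since a tree has no cycles, the right side is the permutation expansion of $\det M$.
\end{proof}

\subsection{From Matchings to Selections}

\begin{lemma}\label{lem:star}
A matching satisfying \textup{(4)} contains all or none of the rungs of $R_j$ through any given vertex of $B_{j+1}$.
\end{lemma}

\begin{proof}
The vertices of $B_1$ have valence $1\oplus0$, and every edge meeting $B_1$ other than a rung contains $B_1$. By (R1), the matching contains all or none of $R_1$. Let $j\ge2$. Two rungs of $R_j$ through a common vertex meet $d_j$ in disjoint nonempty sets, and their labels lie in $I_j$. If $j<m-1$, both are internal. If $j=m-1$, both are boundary edges that meet internal rungs of $R_{j-1}$. In either case (4) applies.
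\end{proof}

When $P$ contains all or none of a family $R$, we write $[R]=1$ or $[R]=0$ accordingly. Put $\phi^i_j=[f^i_j]$ for $j<m_i$, except that $\phi^i_j=[s_u]+[T_u]$ when $f^i_j$ is the seam $s_u$. Put $\phi^i_{m_i}=1$.

\begin{lemma}\label{lem:local}
Let $P$ be a matching satisfying \textup{(3)} and \textup{(4)}. Let $v\in\oS$, and suppose that \textup{(5)} holds at $s_u$ for every child $u$ of $v$. Then $P$ contains all or none of each family $R^i_j$ in the piece of $v$. With $x_i=\sum_j[R^i_j]$, we have
\begin{gather}
\phi^i_j=1-\sum_{k\ge j}[R^i_k],\qquad [g^i_j]=\sum_{k>j}[R^i_k],\label{eq:branch}\\
[h^i]=1-[T_v]-x_i\quad\text{if $h^i$ is not a seam},\label{eq:cross}\\
[T_v]+x_1+\dots+x_p=1.\label{eq:one}
\end{gather}
\end{lemma}

\begin{proof}
Fix a branch. For $j<m-1$, the valence of $q_{j+1}$ gives $[g_j]=1-\phi_{j+1}$. This also holds for $j=m-1$, where both sides vanish. We show, by downward induction on $j$, that $[R_j]$ is defined and
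\begin{equation}\label{eq:step}
[R_j]=\phi_{j+1}-\phi_j .
\end{equation}
If $f_j$ is a seam, this is (5) together with Lemma~\ref{lem:star}. Otherwise $B_{j+1}$ is not glued. By (R1) and induction, the number of edges of $P\setminus R_j$ through any one of its vertices is
\[
\nu=\phi_j+[g_{j+1}]+[R_{j+1}]=\phi_j+1-\phi_{j+1}=[f_j]+[g_j],
\]
where the terms $[g_{j+1}]$ and $[R_{j+1}]$ are absent if $j+1=m$. If $g_j$ exists, Condition (3) applies to $f_j,g_j$ and the diagonals $d_{j+1},d_j$. Hence $\nu\le1$ in all cases. By Lemma~\ref{lem:star} and (R2), the rungs of $R_j$ either leave a vertex of $B_{j+1}$ uncovered or exhaust its valence. So $P$ contains all of $R_j$ if $\nu=0$, and none of it if $\nu=1$. This proves \eqref{eq:step}, and summing gives \eqref{eq:branch}.

If $h^i$ is not a seam, a vertex of $B^i_1$ has valence $1\oplus0$ and lies on $[T_v]+[h^i]+x_i$ edges of $P$. This is \eqref{eq:cross}. The valence of $v_\fix$ gives
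\[
[h^1]+\sum_{i\ge2\text{ live}}(1-x_i)=\lambda,
\]
so $[h^1]=x_2+\dots+x_p$. If $v_\fix$ was deleted, both sides of this last equation are zero. Comparing with \eqref{eq:cross} for $i=1$ gives \eqref{eq:one}.
\end{proof}

\subsection{From Selections to Matchings}

\begin{lemma}\label{lem:converse}
If $\sigma$ is free, then $P_\sigma$ is admissible and $\wt(P_\sigma)=\ell(\cG_S)\,Y_{S\setminus\oS}\,t(\sigma)$.
\end{lemma}

\begin{proof}
\emph{Weights.} In the piece of $v$, the edges $h^i,f^i_1,\dots,f^i_{m_i-1}$ have weights $Y_{I^i_1},\dots,Y_{I^i_{m_i}}$. The product of these variables over all $i$ is $\ell(\cG^S_v)\prod_iY_{I^i_{m_i}}$. To obtain the weight of $P(T_v)$, replace $\prod_iY_{I^i_1}$ in this product by $Y_{I_v}$. To obtain that of $P(R^i_k)$, replace $Y_{I^i_k}Y_{I^i_{k+1}}$ by $\wt(R^i_k)$. In both cases the product is multiplied by the value of the state. Seams have weight $1$, so the formula follows from Lemma~\ref{lem:components}.

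\emph{Valences.} In its own piece, $P(\sigma(v))$ covers each layer by just one edge or by just one full family of rungs, and covers each $q_j$ with $j\ge2$ once. It covers $v_\fix$ exactly $\lambda$ times. It covers $v_\opt$ exactly $\epsilon$ times if $\sigma(v)=T_v$, and $\epsilon+p-2$ times otherwise. So it is a matching of the piece. As $\sigma$ is free, each seam is contributed at least once, and exactly one copy of it is discarded. Degrees therefore combine by the same rule as valences, and $P_\sigma$ is a matching.

\emph{Admissibility.} Condition (5) holds by construction. For the others, fix a diagonal $d=d_j$ in branch $i$ of the piece of $v$, taking $d=d_1$ of the definition in the case of (3). We use the lists of Lemma~\ref{lem:incidence}. By parts (c) and (d) of that lemma, $e_2=\hat d$ in each of (1), (2) and (3).

(1) If $\hat d\in P_\sigma$, then no other edge of $P_\sigma$ meets it, except possibly at the end of $s_v$ lying on $T_v$. The only edge through that vertex that meets $d$, besides $T_v$, is $s_v$. It is not in $P_\sigma$ when $T_v$ is.

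(2) If $j\ge2$, then $e_1$ avoids $g_{j-1}$ and has label properly inside $I_j$, so it is a rung of $R_j$. As it is a boundary edge, $j=m-1$. Both edges lie in $P_\sigma$ exactly when $\sigma(v)=R_{m-1}$. If $j=1$, then $e_1$ contains $q_1$, and its label forces it to be $f_1$ and not a seam. As $T_v$ is a boundary edge, $i$ is the only live branch. Both edges lie in $P_\sigma$ exactly when $\sigma(v)=T_v$.

(3) If $j\ge2$, the second diagonal is $d_{j-1}$. The only edge meeting both diagonals and avoiding $g_{j-1}$ is $f_{j-1}$, and $P_\sigma$ never contains both of these. If $j=1$, the second diagonal has label $I_v$, while $e_1$ contains $q_1$ and has label $I^i_1$. So $e_1$ is a rung of $F_v$, or is $T_u$ for a child $u$. The latter is impossible, since $T_u$ meets only diagonals with labels properly inside $I_v$. In the former case, freeness excludes having both $e_1$ and $T_v$.

(4) Suppose first that the two vertices in the hypothesis lie in $B_j$. Then neither edge contains $B_j$, so both are rungs. A rung of $R_{j-1}$ and a rung of $R_j$ can meet only in $B_j$, and each intersects $B_j$ in a set of the form $B_j\cap D(y)$. If they meet, these sets are nested, contrary to the hypothesis. So $e_1,e_2$ belong to one family, and $[e_1]=[e_2]$.

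Otherwise one edge contains $q_j$ and the other meets $B_j$, and neither is $\hat d$. By the two lists, such edges meet only if they are $f_j$ and a rung of $R_j$. We check that (4) imposes nothing on this pair. If $j<m-1$, then $f_j$ is a boundary edge and the rung is internal. If $j=m-1$, the rung is a boundary edge. Should $f_j$ be a boundary edge too, then $q_j$ lies on only one diagonal. The edges meeting $f_j$ are then among $g_{j-1}$, the $h^k$ through $q_j$, and the rungs of $R_j$ and $F_v$. Each of these is a boundary edge or a seam.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be admissible. By \eqref{eq:one}, it contains exactly one state of each $v\in\oS$, and by (5) these states form a free selection $\sigma$. Equations \eqref{eq:branch} and \eqref{eq:cross} say that $P$ agrees with $P_\sigma$ away from the seams, and (5) says that it agrees on the seams. Conversely, each $P_\sigma$ is admissible by Lemma~\ref{lem:converse}, and it determines $\sigma$. Summing the weights in that lemma and applying Proposition~\ref{prop:algebra} gives $\chi(\cG_S)=Y_S$.
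\end{proof}

\section{The Seam Condition}\label{sec:seam}

Let $\chi_0(\cG_S)$ be defined like $\chi(\cG_S)$, but using only Conditions (1)--(4). The statement printed in \cite{snake} is that $\chi_0(\cG_S)=Y_S$.

\begin{cor}\label{cor:printed}
We have $\chi_0(\cG_S)=Y_S$ if and only if every matching of $\cG_S$ that satisfies \textup{(1)--(4)} also satisfies \textup{(5)}.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the difference $\chi_0(\cG_S)-Y_S$ is the sum of $\wt(P)/\ell(\cG_S)$ over the matchings that satisfy (1)--(4) and violate (5). Each term is positive when all $A_v$ and $X_v$ are set to $1$.
\end{proof}

Thus, whenever the printed statement is true, Theorem~\ref{thm:main} is that statement, with the same set of matchings. The new condition is only needed at one kind of seam.

\begin{prop}\label{prop:automatic}
Let $P$ be a matching satisfying \textup{(1)--(4)}. Suppose that \textup{(5)} holds at every seam $s_u$ for which $\deg u\ge3$ and the parent of $u$ covers $u$ in the order $\le$. Then $P$ is admissible. In particular, $\chi_0(\cG_S)=Y_S$ if there is no such seam, as when $\Gamma$ is a path or $|\oS|=1$.
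\end{prop}

\begin{proof}
We verify (5) at the other seams, treating children before parents. Let $u=a_i(w)$ have parent $w$, and put $c=c_i(w)$. By Lemma~\ref{lem:star}, $[F_u]$ is defined.

If $w$ does not cover $u$, then $c\ge2$, and the valence of $q^i_c(w)$ gives
\[
[T_u]+[s_u]+[g^i_{c-1}(w)]=1.
\]
Condition (2), applied to $g^i_{c-1}(w)$ and the rung of $F_u$ labeled $I^1_1(u)$, shows that the last term is $[F_u]$.

If $\deg u=2$, then $u$ has just one smaller neighbor and $u_\opt$ has valence $1\oplus0$. Hence $\phi^1_1(u)+[s_u]+[F_u]=1$. By \eqref{eq:branch} and \eqref{eq:one}, the first term is $[T_u]$.
\end{proof}

At the remaining seams, both ``at least one'' and ``at most one'' in (5) can fail.

\begin{ex}\label{ex:counter}
In the graph of Example~\ref{ex:graph}, let $P$ consist of the edges
\[
\{2_\opt,1\},\ \{\tilde1,2_\fix\},\ \{\tilde3,3\},\ \{4',4\},\ \{1',3',5_\fix\},\ \{5_\fix,6\},\ \{6',5_\opt\}.
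\]
This is a matching, and $P\cup\{s_2\}$ is the admissible matching whose states are the rungs $\{\tilde3,3\}$ and $\{4',4\}$. Removing $s_2$ cannot break (1) or (3), which only forbid pairs. It cannot break (2), since $W(s_2)=\emptyset$. It cannot break (4) either: the only internal edge meeting $s_2$ is $T_2$, and the only diagonal through $2_\opt$ has label $\{1\}$, which does not contain $W(T_2)$.

So $P$ satisfies (1)--(4) and violates (5). The term $1/(Y_3Y_4)$, which occurs once in Example~\ref{ex:expansion}, occurs twice in $\chi_0(\cG_S)$. This matching contradicts \cite[Lemma 8.4(2)]{snake}. Case 1 of the proof there overlooks the edge $h^1$ of the parent, here $\{1',3',5_\fix\}$.

Choosing $a_1(5)=4$ instead does not help. The seam and $T_2$ now pass through $5_\fix$, and the edges
\[
T_2,\ \{2_\opt,1\},\ \{2_\fix,3\},\ \{1',2_\opt\},\ \{3',2_\opt\},\ \{6',6\},\ \{4',5_\fix\},\ \{5_\opt,4\}
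\]
form a matching that contains both $T_2$ and $F_2$. The only edges of the form $\hat d$ are $T_2$ and $T_5$. They are internal, so (2) and (3) are void. Condition (1) holds because $\{4',5_\fix\}$, the only other chosen edge meeting $T_2$, meets neither diagonal of the piece of $2$. Condition (4) holds because it only ties rungs of one family, as shown in the proof of Lemma~\ref{lem:converse}.

Up to symmetry these are all the orderings. By Corollary~\ref{cor:printed}, $\chi_0(\cG_S)\ne Y_S$ for every version of $\cG_S$.
\end{ex}

\begin{remark}
The printed statement is not rescued by counting seams among the internal edges at the end of Condition (4). In Example~\ref{ex:graph}, the boundary edges $\{2_\opt,1\}$ and $\{\tilde1,1\}$ meet $s_2$ and $T_2$ respectively, so (4) would then tie them together. But they are the only edges through a vertex of valence $1\oplus0$, so no matching would be admissible.
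\end{remark}

\section{Counting Admissible Matchings}\label{sec:counting}

The enumeration in \cite[Theorem 9.1]{snake} follows from the same cancellation. Let $N_S$ be the matrix indexed by $\oS$ with entries $-1$ at the edges of $\oS$, with diagonal entries $1+\sum_i(m_i(v)-1)$, and with zeros elsewhere.

\begin{cor}
The graph $\cG_S$ has exactly $\det N_S$ admissible matchings.
\end{cor}

\begin{proof}
The diagonal entry of $N_S$ at $v$ is the number of states of $v$. The derivation of \eqref{eq:IE} uses only \eqref{eq:cancel} and the fact that $M_{vv}$ is the sum of the values of the states. It therefore remains valid when every state is given the value $1$. It then says that there are $\det N_S$ free selections, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{rooted} E.~Banaian, S.~Chepuri, E.~Kelley, and S.~W.~Zhang, \emph{Rooted clusters for graph LP algebras}, SIGMA \textbf{18} (2022), Paper No.~089.

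\bibitem{snake} E.~Banaian, S.~Chepuri, E.~Kelley, and S.~W.~Zhang, \emph{Snake graphs for graph LP algebras}, arXiv:2312.12313 (December 2023).

\bibitem{hydra} E.~Banaian, S.~Chepuri, E.~Kelley, and S.~W.~Zhang, \emph{Hydra graphs for graph LP algebras}, Ann. Comb. \textbf{30} (2026), 655--720.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{Glew} R.~Glew, \emph{Positivity for graph Laurent phenomenon algebras}, arXiv:2610.08914 (2026).

\bibitem{GP} R.~Glew and P.~Pylyavskyy, \emph{Cycle popping and positivity in linear Laurent phenomenon algebras}, arXiv:2611.31443 (2026).

\bibitem{LP1} T.~Lam and P.~Pylyavskyy, \emph{Laurent phenomenon algebras}, Camb. J. Math. \textbf{4} (2016), 121--162.

\bibitem{LP2} T.~Lam and P.~Pylyavskyy, \emph{Linear Laurent phenomenon algebras}, Int. Math. Res. Not. IMRN (2016), no.~10, 3163--3203.

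\bibitem{MS} G.~Musiker and R.~Schiffler, \emph{Cluster expansion formulas and perfect matchings}, J. Algebraic Combin. \textbf{32} (2010), 187--209.

\end{thebibliography}

\end{document}
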